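\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Dd}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\agr}{agr}

\title{Languages in Space $O(\log\log n)$ Can Be Maximally Hard to Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property tester reads a few letters of a word of length $n$ and must tell members of a language from words that are $\eps$-far from it. Languages decidable in space $o(\log\log n)$ are regular, so by a theorem of Alon, Krivelevich, Newman and Szegedy they can be tested with a number of queries independent of $n$. In 2006, Lachish, Newman and Shapira conjectured that space $s(n)$ always implies testability with $2^{O(s(n))}$ queries, which would be polylogarithmic for $s(n)=\log\log n$. We disprove this conjecture by constructing a language that is decidable in deterministic space $O(\log\log n)$ and requires $\Omega(n)$ queries, even for adaptive testers with two-sided error. Over a fixed alphabet depending on $\delta>0$, the lower bound is $(1-\eps-\delta)n$, whereas $(1-\eps)n+1$ queries suffice for any language. The proof rests on a recursive secret sharing scheme whose losses in distance and in privacy remain small at any depth.
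\end{abstract}

\section{Introduction}

A property tester is a randomised algorithm that inspects a small part of its input and has to separate the inputs that have some property from those that need many changes to acquire it. The model goes back to Rubinfeld and Sudan~\cite{RS96} and to Goldreich, Goldwasser and Ron~\cite{GGR98}. One of its oldest questions is whether properties that are simple to decide are also cheap to test.

For finite automata, Alon, Krivelevich, Newman and Szegedy~\cite{AKNS01} gave a positive answer. The dependence on the precision $\eps$ was recently sharpened by Bathie, Fijalkow and Mascle~\cite{BFM25}.

\begin{fact}[From \cite{AKNS01,BFM25}]\label{fact:regular}
Each regular language has a tester whose number of queries does not depend on the length of the input. For small $\eps$, this number can be taken to be $O(\log(\eps^{-1})/\eps)$.
\end{fact}

The regular languages are those decidable in constant space, and space $o(\log\log n)$ yields no further languages~\cite{SHL65}. On the other hand, some languages in logarithmic space need polynomially many queries~\cite{AKNS01}. Newman~\cite{New02} asked what happens in between. Lachish, Newman and Shapira~\cite{LNS06} constructed, for space bounds $s(n)\le\log n$, languages in space $O(s(n))$ that need $2^{\Omega(s(n))}$ queries. In particular, they obtained the following.

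\begin{fact}[From \cite{LNS06}]\label{fact:lns}
Some language decidable in space $O(\log\log n)$ requires $(\log n)^{\Omega(1)}$ queries, for a constant $\eps>0$.
\end{fact}

They conjectured that this exponential relation is the true one.

\begin{conjecture}[From \cite{LNS06}]\label{conj}
For fixed $\eps>0$, every language decidable in space $s(n)$ can be tested with $2^{O(s(n))}$ queries.
\end{conjecture}

The conjecture holds for $s(n)=o(\log\log n)$ by Fact~\ref{fact:regular}, and it is trivial for $s(n)=\Omega(\log n)$. In the remaining range it would be a broad extension of Fact~\ref{fact:regular}, giving a tester with $n^{o(1)}$ queries for every language in sublogarithmic space.

We show that it fails in this entire range, and by the largest possible margin: space $O(\log\log n)$ already contains languages that require a \emph{linear} number of queries. The worst-case cost of testing thus jumps from constant to linear at the first space bound that allows a non-regular language.

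\subsection{Related work}

\paragraph{Testing languages of low complexity.}
To our knowledge, the polylogarithmic bound of Fact~\ref{fact:lns} was the best known for space $O(\log\log n)$. Polynomial lower bounds are known for context-free languages: $\Omega(\sqrt n)$ for concatenations of two palindromes~\cite{AKNS01}, and $\Omega(n^{2/5})$ for Dyck languages with several types of brackets~\cite{JPR26,Str26}. These languages need logarithmic space, so they have no bearing on Conjecture~\ref{conj}.

Newman~\cite{New02} proved constant-query testability for oblivious read-once branching programs of constant width. This extends neither to such programs of almost linear size~\cite{Bol05} nor to read-twice programs of constant width~\cite{FNS04}. Linear lower bounds are classically obtained from codes with large distance and large dual distance, see~\cite{BHR05}. We use the same kind of indistinguishability argument, and the difficulty is to reconcile it with very small space.

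\paragraph{Related constructions.}
Our argument shares a feature with the lower bound of Bathie, Fijalkow and Mascle~\cite{BFM25} for hard regular languages, which generalises one of Bathie and Starikovskaya~\cite{BS21}. They cut the input into intervals and give each interval a random \emph{scale}, which sets the number of queries needed to learn anything from it. The scales are weighted so that the chance of learning something is bounded by a \emph{linear} function of the number of queries spent in the interval. Summing over the intervals then gives a bound that does not depend on how the tester distributes its queries. In our proof, a similar linear bound is an invariant that can be maintained through a recursion of unbounded depth.

One level of our recursion combines the ramp version~\cite{BM84} of Shamir's secret sharing~\cite{Sha79} with the layout of priority encoding transmission~\cite{ABELS96}, in which a larger part of a codeword determines a longer prefix of the message. Tree-shaped hard properties were used by Fischer, Goldhirsh and Lachish~\cite{FGL12}. Ben-Eliezer, Fischer, Levi and Rothblum~\cite{BFLR20} obtained linear lower bounds by iterating a polynomial-based sharing a constant number of times, with a constant-factor loss at each step. We need about $\log n/\log\log n$ steps and cannot afford such a loss.

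\subsection{Main result and overview of the paper}

Write $Q_L(n,\eps)$ for the least number of queries with which a tester can distinguish the words of length $n$ in $L$ from those that are $\eps$-far from $L$. Formal definitions are in Section~\ref{sec:prelim}.

\begin{remark}\label{rem:trivial}
Every language satisfies $Q_L(n,\eps)\le(1-\eps)n+1$. It suffices to read the first $\lfloor(1-\eps)n\rfloor+1$ letters and to accept if they extend to a word of length $n$ in $L$, since fewer than $\eps n$ letters are left unread.
\end{remark}

Our main result is that this trivial tester is essentially optimal for some languages in doubly logarithmic space.

\begin{theorem}\label{thm:main}
For every $\delta>0$, there is a language $L$ over a finite alphabet that is decidable in deterministic space $O(\log\log n)$ and satisfies
\[
Q_L(n,\eps)\ge(1-\eps-\delta)\,n
\]
for all large enough $n$ and all $\eps\in(0,1)$.
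\end{theorem}

\begin{corollary}\label{cor:binary}
For every $\eps\in(0,1/2)$, there is a language $L\subseteq\{0,1\}^*$ that is decidable in deterministic space $O(\log\log n)$ and satisfies $Q_L(n,\eps)=\Omega(n)$. Hence Conjecture~\ref{conj} is false for every $s$ with $s(n)=\Omega(\log\log n)$ and $s(n)=o(\log n)$.
\end{corollary}

In Section~\ref{sec:hard} we construct a hard set $C_n$ of words of each length $n$. We view the letters as the leaves of a forest, and give each node a \emph{label}, which is a matrix computed from the labels of its children. Up to a small additive error, two statements hold for every node and every $\theta\in[0,1]$. Two valid words that agree on a fraction $\theta$ of the leaves have labels that agree on the first $\theta$-fraction of the rows. Conversely, a fraction $\theta$ of the leaves of a random valid word reveals nothing beyond these rows. The first statement makes our negative instances far from $C_n$, and the second makes them look like positive instances.

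In Section~\ref{sec:machine} we recognise these sets in small space. The machine can store neither a label nor a position in the input. However, $C_n$ is defined by linear equations over $\FF_2$, and a single sweep with a one-bit accumulator checks one equation at all nodes of a given height. The coefficients are read from auxiliary tracks of the input, which the machine verifies first. Section~\ref{sec:other} derives Corollary~\ref{cor:binary} and gives consequences for two-way automata, branching programs and proofs of proximity.

\paragraph{Scope of the results.}
We work with the Hamming distance. The lower bounds apply to testers that are adaptive, have two-sided error, and may depend arbitrarily on $n$. Our machines are uniform, and they respect the space bound on all inputs, including rejected ones. Their input head is two-way, which is the setting in which Conjecture~\ref{conj} has content: one-way machines with sublogarithmic space recognise only regular languages~\cite{SHL65}.

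\section{Preliminaries}\label{sec:prelim}

\paragraph{Words and machines.}
Logarithms are in base $2$. The positions of a word $u$ of length $n$ are $0,\dots,n-1$, and $u|_S$ is the restriction of $u$ to a set $S$ of positions. A word over a product alphabet is viewed as a tuple of words of equal length, called its \emph{tracks}. A language is \emph{decidable in space $s(n)$} if it is decided by a deterministic Turing machine that has a two-way read-only input tape with endmarkers and uses at most $s(n)$ work cells on every input of length $n$.

\paragraph{Property testing.}
For words of equal length, $\dist(u,v)$ counts the positions at which they differ. A word $u$ of length $n$ is \emph{$\eps$-far} from $L$ if $\dist(u,v)\ge\eps n$ for all $v\in L$ of length $n$. An \emph{$\eps$-tester} for $L$ is a randomised algorithm that knows $n$ and queries letters of $u$, possibly adaptively. It must accept with probability at least $2/3$ if $u\in L$, and reject with probability at least $2/3$ if $u$ is $\eps$-far from $L$. The minimum worst-case number of queries of an $\eps$-tester on inputs of length $n$ is $Q_L(n,\eps)$.

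\begin{definition}[Hard pair]
An \emph{$(\eps,q)$-hard pair} for a set $C$ of words of length $n$ is a pair of distributions $(\Dd_+,\Dd_-)$ on words of length $n$ such that:
\begin{enumerate}
\item every word in the support of $\Dd_+$ belongs to $C$;
\item every word in the support of $\Dd_-$ is $\eps$-far from $C$;
\item for every set $S$ of at most $q$ positions, $u|_S$ has the same law under $\Dd_+$ and $\Dd_-$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:yao}
If $(\Dd_+,\Dd_-)$ is an $(\eps,q)$-hard pair for $C$, then an algorithm making at most $q$ queries accepts with the same probability under both distributions. In particular, every $\eps$-tester for $C$ makes more than $q$ queries.
\end{lemma}
\begin{proof}
Once its random choices are fixed, the algorithm is a decision tree. Reaching a given leaf is an event of the form $u|_S=x$ with $|S|\le q$, which has the same probability under both distributions. We sum over the accepting leaves and average over the random choices.
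\end{proof}

\paragraph{Finite fields and polynomials.}
We represent the field with $2^\ell$ elements as the quotient of $\FF_2[T]$ by the lexicographically first irreducible polynomial of degree $\ell$. Its elements are strings of $\ell$ bits, and the \emph{low bit} is the coefficient of $T^0$. The irreducible polynomial can be found by trial division, and the field operations can be performed, in space $O(\ell)$. The zero polynomial has degree $-\infty$.

\begin{fact}\label{fact:poly}
Let $\KK$ be a finite field of characteristic $2$.
\begin{enumerate}
\item If $\rho\in\KK[X]$ is uniform among the polynomials of degree less than $t$, then its values at any $t$ or fewer distinct points are uniform and independent.
\item If $\deg f<|\KK|-1$ and $0\le t<|\KK|-1$, then the coefficient of $X^t$ in $f$ is $\sum_{x\ne0}f(x)x^{-t}$.
\end{enumerate}
\end{fact}
The first item follows from interpolation. The second holds because $\sum_{x\neq0}x^e$ is $1$ if $|\KK|-1$ divides $e$, and $0$ otherwise.

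\section{A family of maximally hard properties}\label{sec:hard}

Fix an integer $M\ge10$. From now on, the constants in asymptotic notation may depend on $M$. In this section we define an alphabet $\Gamma$ and sets $C_n\subseteq\Gamma^n$ (Definition~\ref{def:Cn}), and we prove the following.

\begin{theorem}\label{thm:hard}
For all $n\ge M$ and $0<\eps<1-5/M$, the set $C_n$ has an $\bigl(\eps,(1-\eps-5/M)n\bigr)$-hard pair.
\end{theorem}

\subsection{An example motivating labels}

We first explain informally why the obvious recursion does not give a linear bound.

\begin{example}
Share a secret among $k$ children with threshold $\theta k$, share each of the shares in the same way, and continue for $h$ levels. Encodings of two different secrets may agree on about a fraction $\theta$ of the children at each node, so their relative distance can be as small as about $(1-\theta)^h$. A tester recovers the secret by exploring $\theta k$ children at each node, that is, by reading a fraction $\theta^h$ of the leaves. When $h$ is unbounded, these two quantities cannot both be constant.
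\end{example}

The tester in this example profits from the threshold: it spends just enough on some children and nothing on the others. In~\cite{BFM25}, such strategies are defeated by making the threshold random, but an adaptive tester may then discover which threshold was chosen. We instead make \emph{all thresholds present at once}. A node holds $m$ secrets, the rows of its label, and row $i$ has threshold about $i/m$. Each row is shared among all rows of all children. Reading half of the children entirely and reading half of every child then reveal about the same number of shares.

The only loss comes from rounding to a whole number of rows, and it is an additive $1/m$ per level. We let $m$ grow with the height, so that these losses have a small sum while the leaves have labels of constant size.

\subsection{Labels and valid words}

For $j\ge0$, let $m_j=(M+j)^2$. For $j\ge1$, let
\[
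k_j=m_j^2,\qquad d_j=m_jm_{j-1},\qquad \ell_j=\lceil4\log m_j\rceil,
\]
and let $\KK_j$ be the field with $2^{\ell_j}\ge m_j^4$ elements. A node of height $j$ will have $k_j$ children and $n_j=k_1\cdots k_j$ leaves, where $n_0=1$.

A \emph{label of height $j$} is a matrix over $\KK_{j+1}$ with $m_j$ rows and $m_{j+1}$ columns, both numbered from~$1$. We also view each row as a string of $b_j=m_{j+1}\ell_{j+1}$ bits, and the whole label as a vector over $\FF_2$ of dimension $e_j=m_jb_j$. The alphabet $\Gamma$ is the set of labels of height $0$. Let $\Delta_j=\sum_{t=1}^j1/m_t$. For $j\ge1$, the parameters satisfy
\begin{equation}\label{eq:param}
k_jm_{j-1}=m_jd_j,\qquad b_j\le d_j,\qquad \Delta_j\le1/M.
\end{equation}
The first relation is immediate. For the second, put $x=M+j-1\ge10$; then $m_{j+1}\le2m_j$ and $\ell_{j+1}\le8\log(x+2)+1\le x^2/2=m_{j-1}/2$. The third follows from $\sum_{x>M}x^{-2}\le1/M$.

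\begin{definition}[Column polynomials]\label{def:column}
Let $j\ge1$, and let $Y=(Y_0,\dots,Y_{k-1})$ be a sequence of labels of height $j-1$, with $1\le k<Mk_j$. For $0\le c<k$ and $1\le r\le m_{j-1}$, let $\alpha_{c,r}\in\KK_j$ be the element whose bits are the binary digits of $cm_{j-1}+r-1$. For $1\le i\le m_j$, the \emph{$i$-th column polynomial} of $Y$ is the unique $f_i^Y\in\KK_j[X]$ of degree less than $km_{j-1}$ such that
\[
f_i^Y(\alpha_{c,r})=Y_c[r,i]\quad\text{for all }c,r.
\]
\end{definition}

The points $\alpha_{c,r}$ exist and are distinct because $km_{j-1}<Mm_j^3<|\KK_j|$. Specifying $Y$ is equivalent to specifying its $m_j$ column polynomials.

\begin{definition}[Parent label]
Let $Y$ be a sequence of exactly $k_j$ labels of height $j-1$. It is \emph{admissible} if $\deg f_i^Y<id_j$ for all $1\le i\le m_j$. Whether or not $Y$ is admissible, its \emph{parent label} $\phi_j(Y)$ is the label of height $j$ defined as follows: for $0\le\beta<b_j$, bit $\beta$ of row $i$ is the low bit of the coefficient of $X^{(i-1)d_j+\beta}$ in $f_i^Y$.
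\end{definition}

The map $\phi_j$ is $\FF_2$-linear, and row $i$ of $\phi_j(Y)$ depends only on $f_i^Y$.

\begin{definition}[Valid words]
A word of length $n_0=1$ over $\Gamma$ is \emph{valid}, and its label is its only letter. For $j\ge1$, write a word $u\in\Gamma^{n_j}$ as $u_0\cdots u_{k_j-1}$ with $|u_c|=n_{j-1}$, and let $Y=(\lab(u_c))_c$. The label of $u$ is $\lab(u)=\phi_j(Y)$. The word $u$ is \emph{valid} if every $u_c$ is valid and $Y$ is admissible.
\end{definition}

We now turn to words of an arbitrary length $n\ge M$. A \emph{node of height $j$} is an interval of positions $[xn_j,(x+1)n_j)$, with $x$ an integer, that is contained in $[0,n)$. Given a word, we identify a node with the factor that it carries. Define $h$, $K$ and $N$ by
\begin{equation}\label{eq:top}
Mn_h\le n<Mn_{h+1},\qquad K=\lfloor n/n_h\rfloor,\qquad N=Kn_h.
\end{equation}
There are $K$ nodes of height $h$, and they cover the first $N$ positions. We have $K<Mk_{h+1}$ and $n-N<n_h\le n/M$.

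\begin{definition}[The hard property]\label{def:Cn}
A word $u\in\Gamma^n$ belongs to $C_n$ if:
\begin{enumerate}
\item[(C1)] all its nodes of height at most $h$ are valid, and
\item[(C2)] the sequence $Y$ of the labels of its $K$ nodes of height $h$ satisfies $\deg f_i^Y<iK$ for all $1\le i<m_h$.
\end{enumerate}
\end{definition}

\subsection{Close words have close labels}

For labels $Z,Z'$ of height $j$, let $\agr(Z,Z')=a/m_j$, where $a\in\{0,\dots,m_j\}$ is the largest integer such that $Z$ and $Z'$ have the same first $a$ rows.

\begin{lemma}\label{lem:distance}
If $u,u'\in\Gamma^{n_j}$ are valid, then
\[
\agr(\lab(u),\lab(u'))\ge1-\frac{\dist(u,u')}{n_j}-\Delta_j.
\]
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, either $u=u'$ and both sides equal $1$, or the right-hand side is $0$.

Let $j\ge1$, let $Y$ and $Y'$ be the sequences of labels of the children of $u$ and $u'$, and put $A=m_{j-1}\sum_c\agr(Y_c,Y'_c)$. Note that $A\le m_jd_j$ by~\eqref{eq:param}. If row $r$ is the same in $Y_c$ and $Y'_c$, then $f_i^Y(\alpha_{c,r})=f_i^{Y'}(\alpha_{c,r})$ for every $i$. Hence $f_i^Y$ and $f_i^{Y'}$ agree on at least $A$ points. By admissibility both have degree less than $id_j$, so they are equal whenever $id_j\le A$. The two parent labels therefore have the same first $\lfloor A/d_j\rfloor$ rows, and by~\eqref{eq:param},
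\[
\agr(\lab(u),\lab(u'))\ge\frac{A}{m_jd_j}-\frac1{m_j}
=\frac1{k_j}\sum_c\agr(Y_c,Y'_c)-\frac1{m_j}.
\]
By the induction hypothesis, the last expression is at least $1-\dist(u,u')/n_j-\Delta_{j-1}-1/m_j$.
\end{proof}

\subsection{Constructing the hard distributions}

For each label $Z$ of height $j$, we define a distribution $\Dd(Z)$ on $\Gamma^{n_j}$. If $j=0$, it is concentrated on the letter $Z$. If $j\ge1$, let $z_{i,\beta}\in\{0,1\}\subseteq\KK_j$ be bit $\beta$ of row $i$ of $Z$, and proceed as follows.
\begin{enumerate}
\item Independently for each $1\le i\le m_j$, draw $\rho_i\in\KK_j[X]$ uniformly among the polynomials of degree less than $(i-1)d_j$, and set
\[
f_i=\rho_i+X^{(i-1)d_j}\sum_{0\le\beta<b_j}z_{i,\beta}X^\beta .
\]
\item Let $Y$ be the sequence of $k_j$ labels given by $Y_c[r,i]=f_i(\alpha_{c,r})$.
\item Given $Y$, draw the words $u_c\sim\Dd(Y_c)$ independently, and output $u_0\cdots u_{k_j-1}$.
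\end{enumerate}
By~\eqref{eq:param} we have $\deg f_i<id_j\le k_jm_{j-1}$. Thus $f_i=f_i^Y$, the sequence $Y$ is admissible, and $\phi_j(Y)=Z$. By induction, every word in the support of $\Dd(Z)$ is valid and has label $Z$.

The next lemma is the linear bound on what a set of queries can reveal.

\begin{lemma}\label{lem:privacy}
For every set $S$ of positions in $[0,n_j)$, there is an integer $a\in\{0,\dots,m_j\}$ with
\[
\frac a{m_j}\le\frac{|S|}{n_j}+\Delta_j
\]
such that the law of $u|_S$, for $u\sim\Dd(Z)$, depends only on the first $a$ rows of $Z$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, take $a=0$ if $S$ is empty and $a=m_0$ otherwise.

Let $j\ge1$. Let $S_c$ be the part of $S$ that lies in child $c$, and let $a_c$ be the integer given for $S_c$ by the induction hypothesis. The set
\[
P=\{\alpha_{c,r}:0\le c<k_j,\ 1\le r\le a_c\}
\]
depends only on $S$. Given $Y$, the words $u_c$ are independent, and the law of $u_c|_{S_c}$ depends only on the first $a_c$ rows of $Y_c$. Hence the conditional law of $u|_S$ is a fixed function of the tuple $(f_1|_P,\dots,f_{m_j}|_P)$.

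Take $a=\lceil|P|/d_j\rceil$, which is at most $m_j$ by~\eqref{eq:param}. The entries of the above tuple are independent, and the law of $f_i|_P$ depends only on row $i$ of $Z$. If $i>a$, then $|P|\le(i-1)d_j$, so $f_i|_P$ is uniform by Fact~\ref{fact:poly}, whatever $Z$ is. The law of the tuple, and hence that of $u|_S$, therefore depends only on the first $a$ rows of $Z$. Finally,
\[
\frac a{m_j}\le\frac{|P|}{m_jd_j}+\frac1{m_j}
=\frac1{k_j}\sum_c\frac{a_c}{m_{j-1}}+\frac1{m_j}
\le\frac{|S|}{n_j}+\Delta_j.\qedhere
\]
\end{proof}

We can now define the two distributions on $\Gamma^n$, with $h$, $K$ and $N$ as in~\eqref{eq:top}. Fix an integer $1\le i<m_h$, and put $\theta=i/m_h$. Draw $\rho\in\KK_{h+1}[X]$ uniformly among the polynomials of degree less than $iK$. Let $Y$ be the sequence of $K$ labels of height $h$ whose $i$-th column polynomial is
\[
f_i^Y=\begin{cases}\rho&\text{for }\Dd_+,\\ \rho+X^{iK}&\text{for }\Dd_-,\end{cases}
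\]
and whose other column polynomials are zero. This is well defined because $iK<Km_h$. Given $Y$, draw $u_c\sim\Dd(Y_c)$ independently for $0\le c<K$. The output is $u_0\cdots u_{K-1}$, followed by $n-N$ copies of the zero letter.

\subsection{Properties of the distributions}

As $0\le n-N\le n/M$, we have
\begin{equation}\label{eq:tail}
xN\ge(x-1/M)\,n\quad\text{for every real }x\le1.
\end{equation}

\begin{lemma}\label{lem:far}
Every word in the support of $\Dd_+$ belongs to $C_n$. Every word in the support of $\Dd_-$ is at distance at least $(1-\theta-2/M)n$ from every word of $C_n$.
\end{lemma}
\begin{proof}
A node of height at most $h$ either lies inside one of the valid words $u_c$, or carries only zero letters. In both cases it is valid, so (C1) holds under both distributions. Since $\lab(u_c)=Y_c$, condition (C2) holds under $\Dd_+$.

Now let $u$ be in the support of $\Dd_-$ and let $u'\in C_n$. Let $Y$ and $Y'$ be the sequences of labels of their nodes of height $h$. By (C2), the polynomial $f_i^Y-f_i^{Y'}$ has degree exactly $iK$, so it has at most $iK$ roots. Each pair $(c,r)$ such that $Y_c$ and $Y'_c$ have the same row $r$ gives a root $\alpha_{c,r}$. Hence $\sum_c\agr(Y_c,Y'_c)\le iK/m_h=\theta K$. Lemma~\ref{lem:distance}, applied to each node of height $h$, gives
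\[
\dist(u,u')\ge n_h\sum_c\bigl(1-\agr(Y_c,Y'_c)-1/M\bigr)\ge(1-\theta-1/M)N,
\]
and we conclude with~\eqref{eq:tail}.
\end{proof}

\begin{lemma}\label{lem:same}
If $|S|\le(\theta-2/M)n$, then $u|_S$ has the same law under $\Dd_+$ and $\Dd_-$.
\end{lemma}
\begin{proof}
The last $n-N$ letters are fixed, so we may ignore them. Let $S_c$ be the part of $S$ in the $c$-th node of height $h$, let $a_c$ be given for $S_c$ by Lemma~\ref{lem:privacy}, and let $P=\{\alpha_{c,r}:0\le c<K,\ 1\le r\le a_c\}$. By~\eqref{eq:tail} we have $|S|\le(\theta-1/M)N$, and so
\[
|P|=\sum_ca_c\le m_h\Bigl(\frac{|S|}{n_h}+\frac KM\Bigr)\le m_h\theta K=iK.
\]
The conditional law of $u|_S$ given $Y$ depends only on the values of the column polynomials on $P$, and it does so in the same way for both distributions. Under both, $f_i^Y|_P$ is uniform by Fact~\ref{fact:poly}, and the other column polynomials are zero.
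\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $i=\lfloor(1-\eps-2/M)m_h\rfloor$. Since $m_h\ge M$, we have
\[
0<1-\eps-3/M\le\theta\le1-\eps-2/M,
\]
and in particular $1\le i<m_h$. By Lemma~\ref{lem:far}, the distribution $\Dd_+$ is supported on $C_n$, and $\Dd_-$ on words that are $\eps$-far from $C_n$. Lemma~\ref{lem:same} applies to every set of at most $(1-\eps-5/M)n$ positions.
\end{proof}

\section{Recognition in doubly logarithmic space}\label{sec:machine}

We now add two tracks whose contents depend only on the length of the input. They are of no use to a tester, but they allow a small machine to check membership in $C_n$.

\begin{theorem}\label{thm:machine}
There are an integer $n_*\ge M$ and words $\omega_n\in\{0,1,\#\}^n$ and $\tau_n\in\{0,1\}^n$ such that
\[
L_M=\{(u,\omega_n,\tau_n):n\ge n_*,\ u\in C_n\}
\]
is decidable in space $O(\log\log n)$.
\end{theorem}

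\paragraph{Idea of the proof.}
Computing the label of a node of height $j$ by recursion takes space $O(\log n_j)$. We can afford this for nodes of polylogarithmic length, which we call blocks. The label of a larger node is a sum of contributions from its blocks, each obtained by applying a product of matrices to the label of the block. We do not compute these products. They are written in the \emph{table} $\tau_n$, together with all partial products, so that the machine only has to verify one multiplication at a time. The \emph{ruler} $\omega_n$ tells the machine how much space it may use.

\subsection{The ruler}

We use a classical device from~\cite{SHL65}. Let $\omega_n$ be the prefix of length $n$ of the infinite word
\[
\omega=1\#10\#11\#100\#\cdots,
\]
which lists the positive integers in binary. Let $x$ be the last numeral of $\omega_n$ that is followed by $\#$, and let $\lambda=\lambda(n)$ be its length. Then $x\le n\le(x+1)(\lambda+2)$, so for $\lambda\ge2$ we have
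\begin{equation}\label{eq:lambda}
2^{\lambda-1}\le n\le2^{2\lambda}.
\end{equation}

\begin{lemma}\label{lem:ruler}
In space $O(\log\log n)$, a machine can check whether a track of length $n$ equals $\omega_n$, and if so compute $\lambda$.
\end{lemma}
\begin{proof}
The machine checks that the track starts with $1\#$. Once a numeral has been verified, it compares the following symbols one by one with the successor of that numeral followed by $\#$, stopping at a mismatch or at the endmarker. This needs a constant number of counters, with values linear in the length of the verified numeral. On any input, a verified numeral lies in a correct prefix of $\omega$, so its length is at most $\log n+1$.
\end{proof}

By~\eqref{eq:lambda}, it suffices to perform the remaining checks in space $O(\log\lambda)$. Let $g$ be the least integer with $n_g\ge\lambda^{12}$, and put $B=n_g$. A \emph{block} is a node of height $g$. As $n_j\ge2^j$, we have $g=O(\log\lambda)$, and hence $B<k_g\lambda^{12}\le\lambda^{13}$ for large $\lambda$. For $j\le2\lambda$, we have $k_j=O(\lambda^4)$, $e_j=O(\lambda^4\log\lambda)$ and $\ell_j=O(\log\lambda)$. Together with~\eqref{eq:top} and~\eqref{eq:lambda}, this gives a constant $\lambda_*$ such that, whenever $\lambda\ge\lambda_*$,
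\[
B\le\lambda^{13},\qquad MB\le n,\qquad g\le h<2\lambda,\qquad
k_j<2^\lambda\ \text{ and }\ e_j\le\lambda^5\ \text{ for all }j\le2\lambda .
\]
We take $\lambda_*\ge3$, and let $n_*$ be the least $n$ with $\lambda(n)\ge\lambda_*$. The numbers $g$ and $B$, and the parameters $m_j,k_j,d_j,\ell_j,b_j,e_j$ for any given $j\le2\lambda$, can be computed from $\lambda$ in space $O(\log\lambda)$.

\subsection{Computing inside a block}

Fix $1\le j\le2\lambda$ and $1\le k<Mk_j$. A \emph{coefficient form} maps a sequence $Y$ of $k$ labels of height $j-1$ to a specified bit of a specified coefficient of one of the polynomials $f_i^Y$. It is described by $O(\log\lambda)$ bits. As it is $\FF_2$-linear, it can be written as
\begin{equation}\label{eq:form}
Y\longmapsto\sum_{0\le c<k}\langle w_c,Y_c\rangle,\qquad w_c\in\FF_2^{e_{j-1}}.
\end{equation}
Admissibility says that all bits of the coefficients of $X^t$ in $f_i^Y$ vanish for $id_j\le t<k_jm_{j-1}$. It is thus the vanishing of a list of coefficient forms, which can be enumerated in space $O(\log\lambda)$. The same is true of (C2), with $j=h+1$ and $k=K$. Each bit of $\phi_j(Y)$ is also a coefficient form, and we write
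\begin{equation}\label{eq:phi}
\phi_j(Y)=\sum_{0\le c<k_j}A_{j,c}Y_c,
\end{equation}
where $A_{j,c}$ is an $e_j\times e_{j-1}$ matrix over $\FF_2$.

\begin{lemma}\label{lem:entries}
Any entry of a vector $w_c$ in~\eqref{eq:form}, and hence any entry of a matrix $A_{j,c}$, can be computed in space $O(\log\lambda)$ without moving the input head.
\end{lemma}
\begin{proof}
Such an entry is the value of the form on a sequence $Y$ with a single nonzero bit. For this sequence, $f_i^Y$ is either zero or of the form
\[
\gamma\prod_{\alpha'\ne\alpha}\frac{X-\alpha'}{\alpha-\alpha'},
\]
where $\gamma\in\KK_j$ and the point $\alpha$ are determined by the position of the bit, and $\alpha'$ ranges over the other points of Definition~\ref{def:column}. We can evaluate this polynomial at any element of $\KK_j$ by keeping a running product. Its degree is less than $km_{j-1}\le|\KK_j|-1$, so Fact~\ref{fact:poly} gives each coefficient as a running sum involving these evaluations. We store only a constant number of field elements and counters.
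\end{proof}

\begin{lemma}\label{lem:local}
Suppose that the head is at the first position of a node of height $j\le g$. In space $O(\log\lambda)$, the machine can compute any bit of the label of this node and, if $j\ge1$, decide whether the labels of its children are admissible. It can then return the head to its starting position.
\end{lemma}
\begin{proof}
The machine maintains the offset of the head within the node, which is less than $B$. By~\eqref{eq:phi}, bit $\beta$ of the label of a node $v$ of height $t\ge1$ with children $v_c$ is
\[
\sum_{c}\sum_{\beta'}A_{t,c}[\beta,\beta']\,\lab(v_c)[\beta'].
\]
We evaluate this sum recursively, reading the input at height $0$. A call at height $t$ stores $\beta$, $c$, $\beta'$ and a one-bit partial sum. Since $e_{t-1}\le e_t\le m_t^3$, this takes $O(\log k_t)$ bits. The whole stack therefore takes
\[
O\Bigl(\sum_{t=1}^g\log k_t\Bigr)=O(\log B)=O(\log\lambda)
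\]
bits. The matrix entries are computed by Lemma~\ref{lem:entries} in a work area shared by all calls. To decide admissibility, we evaluate the required coefficient forms one after the other in the same way.
\end{proof}

\subsection{The table}

Number the blocks $z=0,\dots,\lfloor n/B\rfloor-1$ from left to right. For $g<j\le2\lambda$, let
\[
c_j(z)=\lfloor zB/n_{j-1}\rfloor\bmod k_j.
\]
Since $zB<n\le n_{2\lambda}$, these are the digits of $z$ in the mixed radix $k_{g+1},\dots,k_{2\lambda}$. If block $z$ lies in a node of height $j>g$, then it lies in child number $c_j(z)$ of that node. Moreover, for $g\le j\le2\lambda$,
\begin{equation}\label{eq:last}
\text{$z$ is the last block of a node of height $j$}\iff c_t(z)=k_t-1\text{ for all }g<t\le j.
\end{equation}
Define matrices $P_{z,j}$ of size $e_j\times e_g$ by
\begin{equation}\label{eq:products}
P_{z,g}=I,\qquad P_{z,j}=A_{j,c_j(z)}\,P_{z,j-1}\quad(g<j\le2\lambda).
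\end{equation}
Let $U_z$ denote the label of block $z$. By~\eqref{eq:phi} and induction on $j$, every node $v$ of height $j$, with $g\le j\le2\lambda$, satisfies
\begin{equation}\label{eq:sum}
\lab(v)=\sum_{\text{blocks }z\text{ in }v}P_{z,j}\,U_z.
\end{equation}

The word $\tau_n$ is defined as follows. In block $z$, it lists the digits $c_j(z)$, each written with $\lambda$ bits, and then the matrices $P_{z,j}$, each padded with zeros to size $\lambda^5\times\lambda^5$ and written row by row. This takes at most $(2\lambda+1)(\lambda+\lambda^{10})\le\lambda^{12}\le B$ positions. All other letters of $\tau_n$, including those after the last block, are $0$.

\begin{lemma}\label{lem:table}
Given $\lambda=\lambda(n)\ge\lambda_*$, a machine can check in space $O(\log\lambda)$ whether a track of length $n$ equals $\tau_n$, and if so compute $h$ and $K$.
\end{lemma}
\begin{proof}
The machine goes through the blocks from left to right, storing only the offset of the head within the current block and the previous one. Each digit and each matrix entry is at an offset computable in space $O(\log\lambda)$.

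It checks that the digits of the first block are zero, and that the digits of every other block are obtained from those of the previous block by adding one in the mixed radix. For this it stores one verified digit, whose value is $O(\lambda^4)$, and one carry at a time. It then checks~\eqref{eq:products} entry by entry, computing the entries of $A_{j,c_j(z)}$ by Lemma~\ref{lem:entries} and reading those of $P_{z,j-1}$ from the track. Finally, it checks that all remaining letters are zero. By induction on $z$ and $j$, the only track that passes these checks is $\tau_n$.

By~\eqref{eq:last}, the machine can now count the nodes of a given height $j\in[g,2\lambda]$ during a sweep. The integer $h$ is the largest $j$ for which there are at least $M$ such nodes, and finding it only requires counting up to $M$. The integer $K$ is the number of nodes of height $h$, which is less than $Mk_{h+1}=O(\lambda^4)$.
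\end{proof}

\subsection{The machine}

\begin{proof}[Proof of Theorem~\ref{thm:machine}]
The machine verifies the ruler by Lemma~\ref{lem:ruler} and rejects if $\lambda<\lambda_*$. It then verifies the table and computes $h$ and $K$ by Lemma~\ref{lem:table}. It remains to check (C1) and (C2). Condition (C1) holds exactly when, at every node of height $1\le j\le h$, the labels of the children are admissible.

\emph{Heights $1\le j\le g$.} For each such $j$, the machine goes through the nodes of height $j$ using a counter up to $n_j\le B$, and applies Lemma~\ref{lem:local} to each of them.

\emph{Heights $g<j\le h$.} The machine makes one sweep for each such $j$ and each coefficient form~\eqref{eq:form} whose vanishing is required by admissibility. By~\eqref{eq:sum}, the value of this form on the labels of the children of a node $v$ of height $j$ is
\begin{equation}\label{eq:check}
\sum_{\text{blocks }z\text{ in }v}\bigl\langle w_{c_j(z)},\,P_{z,j-1}U_z\bigr\rangle .
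\end{equation}
The term indexed by $z$ can be computed within block $z$, by a double loop over the entries of $P_{z,j-1}$. Indeed, these entries and the digit $c_j(z)$ are written in the table, the bits of $w_{c_j(z)}$ are given by Lemma~\ref{lem:entries}, and the bits of $U_z$ are given by Lemma~\ref{lem:local}. During the sweep, the machine adds these terms to a one-bit accumulator, initially zero. Whenever it completes a node of height $j$, which it detects by~\eqref{eq:last}, it rejects unless the accumulator is zero. The sweep thus verifies that~\eqref{eq:check} vanishes at every node of height $j$.

\emph{Condition (C2).} The machine makes one sweep for each required coefficient form, now with $j=h+1$ and $k=K$. It keeps on its work tape the number $c$ of nodes of height $h$ completed so far, and in block $z$ it adds $\langle w_c,P_{z,h}U_z\rangle$ to the accumulator. When $c$ reaches $K$, it ends the sweep and rejects unless the accumulator is zero. By~\eqref{eq:sum}, this verifies that the form vanishes.

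If no check fails, the machine accepts. The ruler is checked in space $O(\log\log n)$ on every input. The other steps run only if the ruler is correct, and they then use space $O(\log\lambda)=O(\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M\ge\max(10,5/\delta)$ and $L=L_M$. The space bound is Theorem~\ref{thm:machine}. Let $n\ge n_*$. All words of length $n$ in $L$ have the same second and third tracks, so attaching these tracks to a hard pair for $C_n$ gives a hard pair, with the same parameters, for the words of length $n$ in $L$. If $\eps<1-\delta$, then Theorem~\ref{thm:hard} provides an $(\eps,(1-\eps-\delta)n)$-hard pair, and Lemma~\ref{lem:yao} gives the bound. Otherwise there is nothing to prove.
\end{proof}

\section{Binary languages and other models}\label{sec:other}

\subsection{The binary alphabet}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
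Choose $\eps'$ with $2\eps<\eps'<1$, and let $\delta=(1-\eps')/2$. Let $L$ be the language constructed above for this $\delta$. At every large length $n$, it has an $(\eps',\delta n)$-hard pair. Let $E$ encode the letters of its alphabet by distinct words of a Hadamard code of constant length $H$, so that distinct letters have encodings at distance $H/2$. Define
\[
L'=\{E(x)\,0^t:x\in L,\ 0\le t<H\}.
\]
A machine can check this format, and decode letters when needed, in its finite control. Hence $L'$ is decidable in space $O(\log\log n)$.

Consider a length $n'=Hn+t$ with $0\le t<H$, and apply the map $x\mapsto E(x)0^t$ to the hard pair at length $n$. The positive instances belong to $L'$. The negative instances are at distance at least $\eps'nH/2$ from $L'$, which is at least $\eps n'$ for large $n$. Any $\delta n$ bits depend on at most $\delta n$ letters. We thus obtain an $(\eps,\delta n)$-hard pair at length $n'$, and $\delta n=\Omega(n')$.

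For the last assertion, $L'$ is decidable in space $O(s(n))$ when $s(n)=\Omega(\log\log n)$, while $2^{O(s(n))}=n^{o(1)}$ when $s(n)=o(\log n)$.
\end{proof}

\begin{remark}
The constant $1/2$ cannot be increased, because every binary language has a $(1/2+\gamma)$-tester with $O(\gamma^{-2})$ queries. To see this, view words as $\pm1$ vectors, and let $\mu$ be the point of least Euclidean norm in the convex hull of the words of length $n$ in the language (if there are none, the tester rejects). Members $x$ satisfy $\langle x,\mu\rangle\ge0$, and far words satisfy $\langle x,\mu\rangle\le-2\gamma n$. As $\mu\in[-1,1]^n$, sampling $O(\gamma^{-2})$ coordinates separates the two cases.
\end{remark}

\subsection{Two-way automata}

The constant hidden in Fact~\ref{fact:regular} depends on the language. We show that it can be exponential in a power of the size of a two-way automaton.

\begin{corollary}
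Over a fixed alphabet, for every large $s$, there is a two-way deterministic finite automaton with at most $s$ states whose language is infinite and requires $2^{s^{\Omega(1)}}$ queries to be $\frac14$-tested, at every length at which it contains a word.
\end{corollary}
\begin{proof}
Let $L\subseteq\Sigma^*$ be the language constructed for $\delta=1/4$. For a large $n$, consider the language $R_n=((L\cap\Sigma^n)\,\$)^+$, where $\$$ is a new letter. An automaton with $(\log n)^{O(1)}$ states can simulate the machine for $L$ on each factor delimited by separators, rejecting if the space bound for length $n$ is exceeded. It must also check that an accepted factor has length exactly $n$. For this it compares the end of the ruler with a hard-wired word of length $O(\log n)$, namely the suffix of $\omega_n$ that starts at its second-to-last $\#$. This suffix contains a numeral between two signs $\#$, so it occurs only once in $\omega$.

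At length $t(n+1)$, draw the $t$ factors independently from the same member of a $(1/2,n/4)$-hard pair for $L\cap\Sigma^n$. The negative instances are at distance at least $tn/2\ge t(n+1)/4$ from $R_n$, so we obtain a $(1/4,n/4)$-hard pair. It remains to take $n=\lfloor2^{s^c}\rfloor$ for a small enough constant $c>0$.
\end{proof}

\subsection{Branching programs and proofs of proximity}

An \emph{ordered branching program of width $w$} reads its input once from left to right. It is deterministic, its transitions may depend on the position, and it has at most $w$ states at each position. A \emph{Merlin--Arthur proof of proximity} is a tester that also receives a proof of $p\ge1$ bits. Each member must be accepted with probability at least $2/3$ for some proof, and each $\eps$-far word must be rejected with probability at least $2/3$ for all proofs.

\begin{corollary}\label{cor:bp}
For every $\eps\in(0,1/2)$ and all large $n$, some subset of $\{0,1\}^n$ is recognised by an ordered branching program of width $2^{(\log n)^{O(1)}}$ and requires $\Omega(n)$ queries to be $\eps$-tested. Moreover, every Merlin--Arthur proof of proximity for this set with proof length $p$ and $q$ queries satisfies $pq=\Omega(n)$.
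\end{corollary}
\begin{proof}
To recognise $C_n$ in one pass, we keep, for each $j\le h$, the labels of the nodes of height $j$ that have been read and not yet merged. When $k_{j+1}$ labels of height $j<h$ have accumulated, we check that they are admissible and replace them by their parent label. At the end we check (C2). This uses $O(\sum_{j\le h}k_{j+1}e_j)=(\log n)^{O(1)}$ bits of memory. Encoding these sets in binary as in the proof of Corollary~\ref{cor:binary} multiplies the width by a constant, and gives an $(\eps,\Omega(n))$-hard pair $(\Dd_+,\Dd_-)$ at every large length $n$.

For the second assertion we use the amplification argument of Gur and Rothblum~\cite{GR15}. Run the verifier $O(p)$ times on the same proof and take the majority, so that the error is below $2^{-p-1}$. The sum over all $2^p$ proofs of the acceptance probability is then at least $1/2$ under $\Dd_+$, and less than $1/2$ under $\Dd_-$. For some fixed proof we therefore have an algorithm with $O(pq)$ queries whose acceptance probabilities under the two distributions differ. Lemma~\ref{lem:yao} gives $pq=\Omega(n)$.
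\end{proof}

Goldreich, Gur and Rothblum~\cite{GGR15} showed that read-once branching programs of size $s$ have proofs of proximity with $p=O(k\log s)$ and $q=O(n/(k\eps))$, for every $2\le k\le n$. By Corollary~\ref{cor:bp}, this trade-off is optimal up to polylogarithmic factors for programs of quasi-polynomial size.

\section{Conclusion}

A bound on space guarantees nothing about testability once it allows non-regular languages: space $o(\log\log n)$ implies constant query complexity, while space $O(\log\log n)$ contains languages that are essentially as hard to test as any language can be. Our construction also rules out sublinear testers for ordered branching programs of quasi-polynomial width. It does not reach polynomial width, because a single label near the top already has more than logarithmically many bits. We do not know whether ordered programs of polynomial width can require a linear number of queries from testers with two-sided error.

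\begin{thebibliography}{99}

\bibitem{ABELS96} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby and M.~Sudan. Priority encoding transmission. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem{AKNS01} N.~Alon, M.~Krivelevich, I.~Newman and M.~Szegedy. Regular languages are testable with a constant number of queries. \emph{SIAM Journal on Computing}, 30(6), 2001.

\bibitem{BFM25} G.~Bathie, N.~Fijalkow and C.~Mascle. The trichotomy of regular property testing. In \emph{ICALP}, 2025. Full version on arXiv.

\bibitem{BS21} G.~Bathie and T.~Starikovskaya. Property testing of regular languages with applications to streaming property testing of visibly pushdown languages. In \emph{ICALP}, 2021.

\bibitem{BFLR20} O.~Ben-Eliezer, E.~Fischer, A.~Levi and R.~D.~Rothblum. Hard properties with (very) short PCPPs and their applications. In \emph{ITCS}, 2020.

\bibitem{BHR05} E.~Ben-Sasson, P.~Harsha and S.~Raskhodnikova. Some 3CNF properties are hard to test. \emph{SIAM Journal on Computing}, 35(1), 2005.

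\bibitem{BM84} G.~R.~Blakley and C.~Meadows. Security of ramp schemes. In \emph{CRYPTO}, 1984.

\bibitem{Bol05} B.~Bollig. Property testing and the branching program size of Boolean functions. In \emph{FCT}, 2005.

\bibitem{FGL12} E.~Fischer, Y.~Goldhirsh and O.~Lachish. Testing formula satisfaction. arXiv:1204.3413, 2012.

\bibitem{FNS04} E.~Fischer, I.~Newman and J.~Sgall. Functions that have read-twice constant width branching programs are not necessarily testable. \emph{Random Structures \& Algorithms}, 24(2), 2004.

\bibitem{GGR98} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem{GGR15} O.~Goldreich, T.~Gur and R.~D.~Rothblum. Proofs of proximity for context-free languages and read-once branching programs. In \emph{ICALP}, 2015. Also ECCC TR15-024.

\bibitem{GR15} T.~Gur and R.~D.~Rothblum. Non-interactive proofs of proximity. In \emph{ITCS}, 2015.

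\bibitem{JPR26} T.~Jackman, D.~Palit and S.~Raskhodnikova. Query complexity of testing structured parenthesis languages. arXiv:2609.37431, 2026.

\bibitem{LNS06} O.~Lachish, I.~Newman and A.~Shapira. Space complexity vs.\ query complexity. In \emph{APPROX-RANDOM}, 2006, and ECCC TR06-103, where the conjecture is stated in the abstract. Journal version in \emph{Computational Complexity}, 17, 2008.

\bibitem{New02} I.~Newman. Testing membership in languages that have small width branching programs. \emph{SIAM Journal on Computing}, 31(5), 2002. Preliminary version in \emph{FOCS}, 2000.

\bibitem{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM Journal on Computing}, 25(2), 1996.

\bibitem{Sha79} A.~Shamir. How to share a secret. \emph{Communications of the ACM}, 22(11), 1979.

\bibitem{SHL65} R.~E.~Stearns, J.~Hartmanis and P.~M.~Lewis. Hierarchies of memory limited computations. In \emph{Symposium on Switching Circuit Theory and Logical Design}, 1965.

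\bibitem{Str26} H.~Strauss. Near-optimal bounds for testing residual-string equality and parenthesis languages. arXiv:2609.35746, 2026.

\end{thebibliography}
\end{document}
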